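\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\wdd}{wd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\mm}{\mathfrak m}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\newcommand{\dn}[1]{_{\langle #1\rangle}}
\newcommand{\stp}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Betti numbers of tangent cones of monomial curves]{Betti numbers of tangent cones of monomial curves in arbitrary embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a numerical semigroup, $\tilde H$ its interval completion, and $I_H^*$ the ideal of the tangent cone of $K[H]$ over a field $K$. We prove the Herzog--Stamate conjecture in full: $\beta_i(I_H^*)\le\beta_i(I_{\tilde H}^*)$ for all $H$ and all $i$. We also determine when equality holds. In particular, a semigroup of width $w$ satisfies $\beta_i(I_H^*)\le (i+1)\binom{w+1}{i+2}$, which proves a conjecture of Caviglia, Moscariello and Sammartano. For monomial space curves, we replace the linear bounds of Lan, Tu and Vu by optimal ones.
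\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Fix a field $K$. Let $H=\langle a_0,\ldots,a_n\rangle$ be a numerical semigroup with minimal generators $a_0<\cdots<a_n$, where $n\ge1$ and $\gcd(a_0,\ldots,a_n)=1$. Its multiplicity is $m=a_0$ and its width is $w=\wdd(H)=a_n-a_0$. We write $I_H$ for the ideal of the monomial curve $(t^{a_0},\ldots,t^{a_n})$ and $I_H^*$ for the ideal of its tangent cone $\gr_\mm K[H]$. For $n=2$, the ideal $I_H$ needs at most three generators by Herzog \cite{H}, while for $n=3$ there is no bound, by Bresinsky \cite{Br}. Vu \cite{V} showed that the Betti numbers of $I_H$ stay bounded once the width is fixed, and Herzog and Stamate \cite{HS} deduced the same for $I_H^*$. Neither argument gives an explicit bound.

The expected extremal semigroup is the interval completion $\tilde H=\langle a_0,a_0+1,\ldots,a_n\rangle$. It is minimally generated by $m,m+1,\ldots,m+s$, where
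$$s=\wdd(\tilde H)=\min(m-1,w)\ge n.$$

\begin{conj}[Herzog--Stamate]\label{conj_HS}
Every numerical semigroup $H$ satisfies $\beta_i(I_H^*)\le\beta_i(I_{\tilde H}^*)$ for all $i\ge 0$.
\end{conj}

The case $i=0$ is \cite[Conjecture 2.4]{HS}. The version for all $i$ is suggested in \cite{HS} and stated in \cite{LTV}. Herzog and Stamate verified it for arithmetic sequences. Lan, Tu and Vu \cite[Theorem 1.1]{LTV} proved it for $n=2$ by showing that in this case
\begin{equation}\label{eq_LTV}
\beta_0(I_H^*)\le s+1,\qquad \beta_1(I_H^*)\le 3s-3,\qquad \beta_2(I_H^*)\le 2s-3.
\end{equation}
For larger $n$, the known general bounds concern $I_H$, whose Betti numbers are at most those of $I_H^*$. Caviglia, Moscariello and Sammartano \cite{CMS} proved that $\beta_i(I_H)\le\binom{w}{i+1}(3\mathrm e)^{\sqrt{2w}}$. They conjectured that $\beta_i(I_H)\le(i+1)\binom{w+1}{i+2}$, and confirmed this when $w\ge m-1$, and when $n=3$ and $w\ge40$. See \cite{MS} for a survey, and \cite{BJK} for recent computations in special families. In this paper, we prove Conjecture \ref{conj_HS} with no restriction on $H$ or $K$.

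\begin{thm}\label{thm_main}
Let $H$ be a numerical semigroup with $n+1\ge2$ minimal generators, and let $s=\wdd(\tilde H)$. Then
$$\beta_i(I_H^*)\le\beta_i(I_{\tilde H}^*)\quad\text{for all } i\ge0.$$
Both sides vanish for $i\ge s$. Moreover,
\begin{enumerate}
\item if $n=s$, then equality holds for every $i$;
\item if $n<s$, then the inequality is strict for every $0\le i\le s-1$.
\end{enumerate}
\end{thm}

This yields \cite[Conjecture 2.1]{HS}, including its equality statement, and \cite[Conjecture 1.3]{CMS}.

\begin{cor}\label{cor_width}
If $H$ has width $w\ge1$, then
$$\beta_i(I_H)\le\beta_i(I_H^*)\le(i+1)\binom{w+1}{i+2}\quad\text{for all } i\ge0.$$
The second inequality is an equality for some $0\le i\le w-1$ if and only if $H=\langle qw+1,qw+2,\ldots,(q+1)w+1\rangle$ for some $q\ge1$.
\end{cor}

For space curves, \eqref{eq_LTV} says more than Conjecture \ref{conj_HS}. We improve these three bounds as well.

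\begin{thm}\label{thm_space}
If $n=2$, then
$$\beta_0(I_H^*)\le\lfloor s/3\rfloor+3,\qquad \beta_1(I_H^*)\le2\lfloor s/3\rfloor+2,\qquad\beta_2(I_H^*)\le\lfloor s/3\rfloor.$$
For every $s\ge2$ there is a semigroup attaining all three bounds.
\end{thm}

The main difficulty in Theorem \ref{thm_main} is that $G=\gr_\mm K[H]$ need not be Cohen--Macaulay. The proof runs as follows.
\begin{enumerate}
\item We bound all Betti numbers of $G$ by means of two integers: the length $\kappa$ of the annihilator of a linear form, and a number $Y$ computed from the Hilbert function of $G$ modulo two linear forms.
\item When $w\ge m-1$, we estimate $\kappa+Y$ using the blow-up of the maximal ideal. This works for every one-dimensional Cohen--Macaulay local ring (Theorem \ref{thm_mult}).
\item When $w<m$, we write $G$ as a quotient of the coordinate ring $B$ of a projective monomial curve. Comparing $B$ with a translate of itself, we bound $\kappa$ and $Y$ by Castelnuovo's estimate for a generic hyperplane section.
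\end{enumerate}
The division into large and small width, and the use of lengths of linear sections, follow \cite{CMS}.

Section \ref{sec_pre} collects the tools and carries out (1). Sections \ref{sec_large} and \ref{sec_small} treat large and small width. Section \ref{sec_space} proves Theorem \ref{thm_space}, and Section \ref{sec_bounds} completes the proofs of Theorem \ref{thm_main} and Corollary \ref{cor_width}.

\section{Preliminaries}\label{sec_pre}

Let $S=K[x_0,\ldots,x_n]$ be standard graded. We mostly work with the ring $S/I$ instead of the ideal $I$; recall that $\beta_i(S/I)=\beta_{i-1}(I)$ for $i\ge1$. Extending $K$ does not change Betti numbers. Length is denoted by $\lambda$. For a finitely generated graded $S$-module $M$ of dimension at most one, $e(M)$ denotes the eventual value of $\dim M_d$. If $\ell$ is a linear form and $0:_M\ell$ has finite length, then comparing Hilbert functions gives
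\begin{equation}\label{eq_length}
\lambda(M/\ell M)=e(M)+\lambda(0:_M\ell).
\end{equation}

The Betti numbers for $\tilde H$ are known by \cite[Theorem 4.1]{GSS} and \cite[Proposition 2.5]{HS}; see also \cite{SZ}.

\begin{thm}\label{thm_interval}
Let $m\equiv b\pmod s$ with $1\le b\le s$. The Betti numbers of $\tilde G=\gr_\mm K[\tilde H]$ vanish for $i>s$. For $1\le i\le s$ we have $\beta_i(\tilde G)=i\binom{s}{i+1}+\varepsilon_i$, where
$$\varepsilon_i=\begin{cases}(s+2-b-i)\binom{s}{i-1}&\text{if } i\le s+1-b,\\[2pt] (i+b-s-1)\binom si&\text{if } i>s+1-b.\end{cases}$$
In particular, $i\binom s{i+1}<\beta_i(\tilde G)\le i\binom{s+1}{i+1}$, with equality on the right if and only if $b=1$.
\end{thm}

Let $a,d$ be positive integers. Write $a=\sum_{j=j_0}^d\binom{k_j}{j}$ with $k_d>\cdots>k_{j_0}\ge j_0\ge1$, and set
$$a\up d=\sum_j\binom{k_j+1}{j+1},\qquad a\dn d=\sum_j\binom{k_j-1}{j},\qquad 0\up d=0\dn d=0.$$
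Both functions are nondecreasing in $a$. If $a\le d$, then $a\up d=a$ and $a\dn d=0$. Pascal's rule gives
\begin{equation}\label{eq_pascal}
a\up d-a=\sum_j\binom{k_j}{j+1}=(a\dn d)\up d.
\end{equation}
Let $G$ be a standard graded $K$-algebra and $d\ge1$. The theorems of Macaulay and Green \cite[Theorems 4.2.10 and 4.2.12]{BH} state that
$$\dim G_{d+1}\le(\dim G_d)\up d,\qquad \dim(G/\ell G)_d\le(\dim G_d)\dn d,$$
the latter for $K$ infinite and $\ell$ a general linear form.

We need these bounds with a real parameter, as in \cite{BFS}. Let $\rho_d(a)$ be the real number $\rho\ge0$ with $a=\binom{\rho+d}{d}$.

\begin{lem}\label{lem_real}
We have $\rho_{d+1}(a\up d)\le\rho_d(a)$, that is, $a\up d\le a+a\rho_d(a)/(d+1)$. If $a\dn d>0$, then $\rho_d(a\dn d)\le\rho_d(a)-1$.
\end{lem}

\begin{proof}
Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{L} says that if $a=\binom yd$ with $y\ge d$ real, then $\sum_j\binom{k_j}{j-1}\ge\binom y{d-1}$. Let $\rho=\rho_d(a)$.

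If the number \eqref{eq_pascal} is positive, write it as $\binom y{d+1}$ with $y\ge d+1$. Lov\'asz's inequality for this number gives $a\ge\binom yd$, so $y\le\rho+d$. Hence $a\up d-a\le\binom{\rho+d}{d+1}$, which is the first claim. Similarly, if $a\dn d=\binom yd$ with $y\ge d$, then
$$a=a\dn d+\sum_j\binom{k_j-1}{j-1}\ge\binom yd+\binom y{d-1}=\binom{y+1}d,$$
so $y\le\rho+d-1$.
\end{proof}

Let $M$ be a finitely generated graded module over a polynomial ring $P$, and $\ell\ne0$ a linear form. The exact sequence $\Tor_{i-1}^{P/\ell}(0:_M\ell,K)\to\Tor_i^P(M,K)\to\Tor_i^{P/\ell}(M/\ell M,K)$ and the Koszul complex give
\begin{equation}\label{eq_koszul}
\beta_i^P(M)\le\beta_i^{P/\ell}(M/\ell M)+\beta_{i-1}^{P/\ell}(0:_M\ell),\qquad \beta_i^P(M)\le\lambda(M)\binom{\dim P}{i},
\end{equation}
the latter for $M$ of finite length.

Now assume that $K$ is infinite and $G=S/I$, with $I\subseteq(x_0,\ldots,x_n)^2$ homogeneous. Given independent linear forms $\ell_0,\ell_1$ with $\lambda(G/\ell_0G)<\infty$, we put
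$$\kappa=\lambda(0:_G\ell_0),\qquad h_d=\dim\big(G/(\ell_0,\ell_1)G\big)_d,\qquad Y=\sum_{d\ge2}h_d\up d.$$
The next lemma combines Green's theorem with the bound by annihilator numbers of Conca, Herzog and Hibi \cite{CHH}.

\begin{lem}\label{lem_criterion}
With this notation, the following hold for all $i\ge1$.
\begin{enumerate}
\item If $r\ge n+1$ is an integer and $\kappa+Y\le\binom r2-\binom{n+1}2$, then $\beta_i(G)\le i\binom r{i+1}$. If the former inequality is strict, then so is the latter for $i\le r-1$.
\item Suppose that $\kappa=0$ and $h_d\le2$ for all $d\ge2$. Let $N=0:_{G/\ell_0G}\ell_1$. Then $\beta_i(G)\le i\binom n{i+1}+\beta_{i-1}^{S/(\ell_0,\ell_1)}(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose general linear forms $\ell_2,\ldots,\ell_n$ and let $G^{(j)}=G/(\ell_0,\ldots,\ell_{j-1})G$. For $j\ge1$ this ring has finite length, so $\lambda(0:_{G^{(j)}}\ell_j)=\lambda(G^{(j+1)})$. Applying \eqref{eq_koszul} repeatedly, we get
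\begin{equation}\label{eq_ann}
\beta_i(G)\le\kappa\binom n{i-1}+\sum_{j=1}^n\lambda(G^{(j+1)})\binom{n-j}{i-1}.
\end{equation}
The part of $G^{(j+1)}$ of degree at most one has dimension $n-j+1$. For $d\ge2$, Green's theorem and \eqref{eq_pascal} give
$$\sum_{j=1}^n\dim G^{(j+1)}_d\le h_d+(h_d)\dn d+((h_d)\dn d)\dn d+\cdots\le h_d\up d.$$
Since $\sum_{p=0}^{r-2}(p+1)\binom p{i-1}=i\binom r{i+1}$ for all $r\ge1$, it follows that
$$\beta_i(G)\le i\binom{n+1}{i+1}+(\kappa+Y)\binom n{i-1}.$$
On the other hand,
$$i\binom r{i+1}-i\binom{n+1}{i+1}=\sum_{p=n}^{r-2}(p+1)\binom p{i-1}\ge\left(\binom r2-\binom{n+1}2\right)\binom n{i-1}.$$
This proves (1); for strictness when $i>n+1$, note that $\beta_i(G)=0$.

For (2), keep $\beta_{i-1}(N)$ in place of the term $j=1$ of \eqref{eq_ann}. By Green's theorem, $G^{(j+1)}$ vanishes in degrees $\ge2$ for $j\ge2$. So the other terms add up to $i\binom n{i+1}$.
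\end{proof}

\section{Semigroups of large width}\label{sec_large}

If $w\ge m-1$, then $\tilde H=\langle m,\ldots,2m-1\rangle$ and $\beta_i(\tilde G)=i\binom m{i+1}$. Thus we need a bound in terms of the multiplicity. For Cohen--Macaulay rings such a bound is known \cite{Va}. We show that in dimension one it passes to the tangent cone, whatever its depth.

\begin{thm}\label{thm_mult}
Let $(R,\mm)$ be a one-dimensional Cohen--Macaulay local ring of multiplicity $e$ and embedding dimension $n+1\ge2$, and let $G=\gr_\mm R$. Then
$$\beta_i(G)\le i\binom e{i+1}\quad\text{for all } i\ge1.$$
If $e=n+1$, then equality holds for all $i$. Otherwise the inequality is strict for $1\le i\le e-1$.
\end{thm}

Passing to $R[X]_{\mm R[X]}$, we may assume that the residue field is infinite. Recall that if $(x)$ is a reduction of $\mm$, then $\lambda(M/xM)=e$ for every fractional ideal $M$ containing a nonzerodivisor. In particular, $\dim G_d\le e$ for all $d$. Choose $x\in\mm$ whose initial form $\ell_0$ is a general linear form, and let $g_d=\dim(G/\ell_0G)_d$. By Green's theorem, $g_d\le e\dn d$ for $1\le d\le e$. Hence $g_d=0$ for $d\ge e$, and $(x)$ is a reduction of $\mm$. In this section we put
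$$k=e-n-1=\lambda(\mm^2/x\mm),\qquad \Delta=\binom e2-\binom{n+1}2=\sum_{j=0}^{k-1}(e-1-j).$$
By \eqref{eq_length},
\begin{equation}\label{eq_kappa}
\kappa=\sum_{d\ge2}g_d-k.
\end{equation}

Without the terms involving $h_2$, the next estimate follows from the bound $e_1(R)\le\binom e2-\binom n2$ on the first Hilbert coefficient, due to Elias \cite{El}; see also \cite{RV}. The extra terms are needed to absorb $Y$.

\begin{lem}\label{lem_blowup}
Assume that $k\ge1$. If $\ell_1$ is a general linear form, then
$$\kappa\le\Delta-2k-nh_2-\binom{h_2}2.$$
\end{lem}

\begin{proof}
Let $M_d=x^{-d}\mm^d$. The chain $R=M_0\subseteq M_1\subseteq\cdots$ stabilizes at the ring $R'=R[M_1]$. Since $g_d\le\lambda(\mm^d/x\mm^{d-1})=\lambda(M_d/M_{d-1})$, equation \eqref{eq_kappa} gives $\kappa\le\lambda(R'/M_1)-k$.

For an $R$-module $M$ with $R\subseteq M\subseteq R'$ and $j\ge0$, let $W_j(M)$ be the image of $\{f\in R'\mid x^jf\in M\}$ in $R'/xR'$. The quotient $(M+x^jR')/(M+x^{j+1}R')$ is isomorphic to $(R'/xR')/W_j(M)$. Therefore
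\begin{equation}\label{eq_W}
\lambda(R'/M)=\sum_{j\ge0}\big(e-\lambda(W_j(M))\big).
\end{equation}
The modules $W_j=W_j(M_1)$ contain $1$ and increase with $j$. Let $c$ be the number of those that are proper; $c\ge1$ because $M_2\ne M_1$.

If $M_1W_j\subseteq W_j$, then $W_j$ is an ideal of $R'/xR'$ containing $1$. So $M_1W_j\not\subseteq W_j$ for $j<c$. On the other hand, $M_1W_j\subseteq W_{j+1}$, since $xM_1M_1=\mm M_1\subseteq M_1$. Thus $W_j\subsetneq W_{j+1}$ for $j<c$. Also $\lambda(W_0)\ge2$, as otherwise $W_0=R\cdot1$ and $M_1W_0=W_0$. Hence
\begin{equation}\label{eq_c}
\kappa\le\sum_{j=0}^{c-1}(e-2-j)-k.
\end{equation}

For each $j<c$, the elements $y\in\mm$ with $(y/x)W_j\subseteq W_j$ form a proper submodule of $\mm$. Its image in $\mm/\mm^2$ is proper by Nakayama's lemma. So a lift $y$ of the general form $\ell_1$ lies in none of these submodules. Let $M=M_1+(y/x)M_1\subseteq M_2$. Then $W_j(M)\supseteq W_j+(y/x)W_j\supsetneq W_j$ for $j<c$, and \eqref{eq_W} gives $\lambda(M/M_1)\ge c$. Furthermore, $\lambda(M_2/M)=\lambda(\mm^2/(x,y)\mm)\ge h_2$. As $\lambda(M_2/M_1)=k$, we get $c\le k-h_2$.

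The sum $\sum_{j=0}^{k-1}(e-2-j)$ has positive terms and equals $\Delta-k$. Its last $h_2$ terms add up to $nh_2+\binom{h_2}2$. The lemma now follows from \eqref{eq_c}.
\end{proof}

\begin{lem}\label{lem_Y}
If $\ell_1$ is general and $h_2\ge1$, then $Y<\frac23eh_2$ and $Y<\frac19e(4h_2+10)$.
\end{lem}

\begin{proof}
For $d\ge2$ with $h_d>0$, put $y_d=\rho_d(h_d)$. The theorems of Macaulay and Green and Lemma \ref{lem_real} give $y_d\le y_2$ and $e\ge\binom{y_d+2+d}d$. Since $(y_2+1)(y_2+2)=2h_2$, we obtain
$$h_d\up d\le\binom{y_d+d+1}{d+1}\le\frac{e(y_d+1)(y_d+2)}{(d+1)(y_d+d+2)}\le\frac{2eh_2}{(d+1)(y_2+d+2)}.$$
Only finitely many $h_d$ are nonzero, so $Y<eh_2\,\sigma(y_2)$, where
$$\sigma(y)=\sum_{d\ge2}\frac2{(d+1)(y+d+2)}.$$
The function $\sigma$ is decreasing, with $\sigma(0)=\frac23$, $\sigma(2)=\frac{47}{90}$ and $\sigma(4)=\frac{153}{350}<\frac49$. This gives the first inequality. For the second, use $\sigma(0)$ if $h_2\le5$, use $\sigma(2)$ if $6\le h_2\le14$, and use $\sigma(4)$ if $h_2\ge15$.
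\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mult}]
If $k=0$, then $\mm^2=x\mm$ and $\kappa=0$. So $G$ has the Betti numbers of $K[x_1,\ldots,x_n]/(x_1,\ldots,x_n)^2$, namely $i\binom{n+1}{i+1}$.

Let $k\ge1$, and let $\ell_1$ be general. By Lemma \ref{lem_criterion}, it is enough to show that $\kappa+Y<\Delta$. By Lemma \ref{lem_blowup}, this holds whenever
\begin{equation}\label{eq_goal}
Y<2k+nh_2+\binom{h_2}2=2e+(h_2-2)(n+1)+\frac{h_2(h_2-3)}2.
\end{equation}

\stp{Case 1} $h_2\le2$. If $h_2=0$, then $Y=0<2k$. For $h_2=1$ and $h_2=2$, the right side of \eqref{eq_goal} is at least $e$ and $2e-1$, respectively. So \eqref{eq_goal} follows from $Y<\frac23eh_2$.

\stp{Case 2} $h_2\ge3$ and $n+1\ge\frac49e$. The right side of \eqref{eq_goal} is at least $\frac19e(4h_2+10)$, and Lemma \ref{lem_Y} applies.

\stp{Case 3} $h_2\ge3$ and $n+1<\frac49e$. Here $n\ge3$, so $e>9$. Let $2\le d\le e-1$ and $\rho=\rho_d(e)\ge1$. We claim that $\rho\le e/(d+1)$. For $d=2$ we have $\rho\ge2$, so $e=(\rho+1)(\rho+2)/2\ge3\rho$. For $d\ge3$,
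$$\frac e{d+1}=\prod_{j=2}^{d+1}\Big(1+\frac{\rho-1}j\Big)\ge1+(\rho-1)\Big(\frac12+\frac13+\frac14\Big)\ge\rho.$$
Now Green's theorem, \eqref{eq_pascal} and Lemma \ref{lem_real} give
$$g_d+h_d\up d\le g_d\up d\le e\up d-e\le\frac{e^2}{(d+1)^2}.$$
Since $\sum_{j\ge3}j^{-2}<\frac25$, equation \eqref{eq_kappa} yields $\kappa+Y<\frac25e^2-k$. The inequality $\frac25e^2-k\le\Delta$ is equivalent to $(n+1)(n+2)\le\frac15e^2+e$, which holds because $n+1<\frac49e$.
\end{proof}

\begin{exm}
For $H=\langle4,5,11\rangle$ we have $I_H^*=(x_0x_2,x_1x_2,x_2^2,x_1^4)$. Here $k=1$, $\Delta=3$, $h_2=0$ and $\kappa=1$. Thus $G$ is not Cohen--Macaulay, and equality holds in Lemma \ref{lem_blowup}.
\end{exm}

\section{Semigroups of small width}\label{sec_small}

In this section, $G=\gr_\mm K[H]$, and we assume that $w<m$ and $n\ge2$. Let $\gamma=\gcd(a_1-a_0,\ldots,a_n-a_0)$, which is prime to $m$. Write $a_i=m+\gamma\alpha_i$ and put
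$$A=\{\alpha_0,\ldots,\alpha_n\},\qquad v=\alpha_n=w/\gamma,\qquad k=v-n.$$
Thus $0\in A$, $\gcd A=1$, and $k$ now counts the integers of $[0,v]$ missing from $A$. We write $dA$ for the set of sums of $d$ elements of $A$, and set
$$\delta=\#\big(\{1,\ldots,v\}\setminus\langle A\rangle\big)+\#\big(\{1,\ldots,v\}\setminus\langle v-A\rangle\big).$$
Grade $K[u^{\pm1},\xi^{\pm1}]$ by the degree in $u$, and consider
$$B=K[u\xi^{\alpha_0},\ldots,u\xi^{\alpha_n}]\subseteq V=K[u,u\xi,\ldots,u\xi^v],\qquad Q=V/B.$$
These are finitely generated $S$-modules via $x_i\mapsto u\xi^{\alpha_i}$. The map $S\to G$ factors through the surjection $B\to G$ that sends $u^d\xi^j$ to the class of $t^{dm+\gamma j}$ in $\mm^d/\mm^{d+1}$.

After a field extension, we may assume that $K=K_0(c_0,\ldots,c_n)$ with $c_0,\ldots,c_n$ algebraically independent over $K_0$. Up to Lemma \ref{lem_two_gaps} we take
$$\ell_0=c_0x_0+\cdots+c_nx_n,\qquad \ell_1=x_0.$$
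The ring $G/\ell_0G$ has finite length, because $x_1,\ldots,x_n$ are nilpotent in $G$. Finally, let
$$T=\sum_{d\ge2}h_d,\qquad \pi=\sum_{j\ge0}\max\big(0,k-j(n-1)\big).$$

We begin with Castelnuovo's classical estimate for a generic hyperplane section. We include a proof that is valid in every characteristic. Let $f=\sum_ic_i\xi^{\alpha_i}$, let $\zeta$ be the class of $\xi$ in $F=K[\xi]/(f)$, and let $W\subseteq F$ be the span of $\zeta^{\alpha_0},\ldots,\zeta^{\alpha_n}$. Then $\dim F=v$ and $\dim W=n$. For $d\ge1$, the substitution $u\mapsto1$, $\xi\mapsto\zeta$ identifies $(V/\ell_0V)_d$ with $F$. It maps $B_d$ onto the span $W^d$ of the $d$-fold products of elements of $W$. Hence $(Q/\ell_0Q)_d\cong F/W^d$.

\begin{lem}\label{lem_castelnuovo}
For $d\ge1$, we have $\dim F/W^d\le\max(0,k-(d-1)(n-1))$. In particular, $\lambda(Q/\ell_0Q)\le\pi$.
\end{lem}

\begin{proof}
The polynomial $f$ is monic and linear in $c_0$, hence irreducible by Gauss's lemma. It is separable since $\gcd A=1$. So $F=K_0(c_1,\ldots,c_n,\zeta)$ is a separable field extension of $K$, and $c_1,\ldots,c_n,\zeta$ are algebraically independent over $K_0$. Over $F$ we have
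$$f=(\xi-\zeta)f_1,\qquad f_1=\sum_{i=1}^nc_i\,\frac{\xi^{\alpha_i}-\zeta^{\alpha_i}}{\xi-\zeta}.$$
The polynomial $f_1$ is linear in the $c_i$, and its coefficients have no common factor in $K_0[\xi,\zeta]$ because $\gcd A=1$. Thus $f_1$ is irreducible over $F$. The minimal polynomial of $\zeta$ over an intermediate field of $F/K$ is therefore $\xi-\zeta$ or $f$. So the only intermediate fields are $K$ and $F$.

We use the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. For nonzero subspaces $U,W$ of a finite separable extension $F/K$, it states that $\dim UW\ge\dim U+\dim W-\dim E$, where $E$ is the field $\{a\in F\mid aUW\subseteq UW\}$. In our case, either $UW=F$ or $E=K$. By induction, $\dim W^d\ge\min(v,n+(d-1)(n-1))$.
\end{proof}

It follows that $Q$ has dimension at most one and that $0:_Q\ell_0$ has finite length.

\begin{lem}\label{lem_T}
We have $h_2\le2k-\dim Q_2$ and $T\le k+\pi-\delta$.
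\end{lem}

\begin{proof}
Let $d\ge2$. The map $B_d\to F$ kills $\ell_0B_{d-1}$ and sends $x_0B_{d-1}$ onto $W^{d-1}$. As $B$ is a domain that surjects onto $G$,
$$h_d\le\dim B_d-\dim B_{d-1}-\dim W^{d-1}=\dim Q_{d-1}-\dim Q_d+\dim F/W^{d-1}.$$
Since $\dim Q_1=\dim F/W=k$, the case $d=2$ is the first claim. Summing over $d$ gives $T\le k+\pi-e(Q)$. Let $1\le j,j'\le v$ with $j\notin\langle A\rangle$ and $j'\notin\langle v-A\rangle$. For large $d$, the monomials $u^d\xi^j$ and $u^d\xi^{dv-j'}$ are distinct and lie in $V\setminus B$. So $e(Q)\ge\delta$.
\end{proof}

The following lemma is the key point. It bounds the failure of the Cohen--Macaulay property of $G$ in terms of $A$ alone.

\begin{lem}\label{lem_kappa}
We have $\kappa\le\pi-\delta$ and $\kappa\le\sum_{d\ge3}\dim Q_d$.
\end{lem}

\begin{proof}
Let $\theta=u^\gamma\xi^{-m}$, and consider the finitely generated graded $B$-modules
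$$M'=(\theta B+B)/B\ \subseteq\ M=(\theta V+V)/B.$$
Suppose that $u^d\xi^j$ and $\theta u^d\xi^j$ both lie in $B$. Since $dm+\gamma j=(d+\gamma)m+\gamma(j-m)$, we get $t^{dm+\gamma j}\in\mm^{d+\gamma}$, so $u^d\xi^j$ maps to zero in $G$. Hence, up to a shift of degrees, $G$ is a quotient of $B/(B\cap\theta^{-1}B)\cong M'$.

The module $M/Q=(\theta V+V)/V$ has a basis consisting of the monomials $\theta u^d\xi^j$ with $0\le j\le\min(dv,m-1)$. Thus $e(M)=m+e(Q)$. Looking at the lowest power of $\xi$, we see that $\ell_0$ is a nonzerodivisor on $M/Q$. So $0:_{M'}\ell_0$ is contained in $M'\cap Q$. Applying \eqref{eq_length} to $G$ and to $M'$, and using $e(G)=m$, we obtain
\begin{equation}\label{eq_key}
\kappa\le\lambda(M'/\ell_0M')-m=e(Q)-e(M/M')+\lambda(0:_{M'\cap Q}\ell_0).
\end{equation}

Take $j,j'$ as in the proof of Lemma \ref{lem_T}, and let $d$ be large. The monomial $\theta u^{d-\gamma}\xi^j$ is not in $\theta B$, and it is not in $B$ because $j<m$. The monomial $u^d\xi^{dv-j'}$ is not in $B$, and it is not in $\theta B$ because $dv-j'+m>dv$. Hence $e(M/M')\ge\delta$. Moreover, $e(Q)+\lambda(0:_Q\ell_0)=\lambda(Q/\ell_0Q)\le\pi$. So \eqref{eq_key} gives the first inequality.

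For the second, we may assume that $e(Q)=0$. The module $M'\cap Q$ is spanned by monomials $\theta u^d\xi^j$ with $m\le j\le dv$. As $m>v$, they have degree $d+\gamma\ge3$. Now apply \eqref{eq_key}.
\end{proof}

\begin{lem}\label{lem_CM}
If $k\le2$ and $k<n$, then $x_0$ is a nonzerodivisor on $G$. In particular, $G$ is Cohen--Macaulay and $\kappa=0$.
\end{lem}

\begin{proof}
For $j\in\langle A\rangle$, let $o(j)$ be the least $d$ with $j\in dA$. We claim that $o(j)\le3+j/v$. Suppose that $j<v$ and $o(j)\ge4$. In a shortest expression of $j$, the sums of the first two, three and four terms are distinct elements of $[0,v]\setminus A$. This contradicts $k\le2$. Suppose next that $j\ge v$. The set $A\setminus\{v\}$ meets $n>v/2$ residue classes modulo $v$, so $j\equiv\alpha+\alpha'\pmod v$ for some $\alpha,\alpha'\in A\setminus\{v\}$. Since $j-\alpha-\alpha'>-v$, this difference is a nonnegative multiple of $v$, and $o(j)\le2+j/v$. This proves the claim.

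Assume that $x_0$ is a zerodivisor. As $G$ is graded by $H$, there is $h=dm+\gamma j$ with $j\in dA$, $t^h\notin\mm^{d+1}$ and $t^{h+m}\in\mm^{d+2}$. Write $h+m=d'm+\gamma j'$ with $d'\ge d+2$ and $j'\in d'A$. Then $\gamma(j-j')$ is a positive multiple of $m$, so $j'\le j-m<(d-1)v$. By the claim, $o(j')\le d+1\le d'-1$. Thus $j'\in(d'-1)A$ and $t^h\in\mm^{d'-1}\subseteq\mm^{d+1}$, a contradiction.
\end{proof}

\begin{lem}\label{lem_two_gaps}
For all $i\ge1$, we have $\beta_i(G)\le i\binom{v+1}{i+1}$. If $k\ge2$, then $\beta_i(G)\le i\binom v{i+1}$.
\end{lem}

\begin{proof}
If $k\le1$, then $\pi=k$, and Lemmas \ref{lem_T} and \ref{lem_CM} give $\kappa=0$ and $Y=T\le2k\le\binom{v+1}2-\binom{n+1}2$. So Lemma \ref{lem_criterion} applies with $r=v+1$. For $k\ge2$, by the same lemma it suffices to prove that
$$\kappa+Y\le\Delta,\qquad\text{where now}\quad\Delta=\binom v2-\binom{n+1}2=\frac{(k-1)(2n+k)}2.$$
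We use Lemmas \ref{lem_T} and \ref{lem_kappa} throughout. Note that $G/(\ell_0,x_0)G$ is a quotient of a polynomial ring in $n-1$ variables.

\stp{Case 1} $n=2$. Since $x_1^v\in x_0B$, we have $h_d\le1$ for all $d$ and $h_d=0$ for $d\ge v$. So $Y\le v-2=k$. Also $\pi=\binom{k+1}2$ and $\delta\ge(\alpha_1-1)+(v-\alpha_1-1)=k\ge2$. Hence $\kappa+Y\le\binom{k+1}2-2+k=\Delta$.

\stp{Case 2} $n=3$. Here $v=k+3\ge5$, $\pi=\lfloor(k+1)^2/4\rfloor$ and $\Delta=(k^2+5k-6)/2$. There are two subcases.

Case 2.a. $A=\{0,1,v-1,v\}$. In $B$ we have $x_1x_2=x_0x_3$, $x_1^{v-1}=x_0^{v-2}x_2$ and $x_2^{v-1}=x_1x_3^{v-2}$. Modulo $(\ell_0,x_0)$, the variable $x_3$ is a linear combination of $x_1$ and $x_2$, so $x_1x_2$, $x_1^{v-1}$ and $x_2^{v-1}$ all vanish. Thus $Y\le2(v-3)=2k$. If $k\ge4$, then $\kappa+Y\le(k+1)^2/4+2k\le\Delta$. For $k\le3$, we use $dA=\bigcup_{j=0}^d[j(v-1),j(v-1)+d]$, which gives $\dim Q_d=d\max(0,k+1-d)$. So $\kappa=0$ for $k=2$, and $\kappa\le3$ for $k=3$. Then $\kappa+Y$ is at most $4$ and $9$, respectively, and these are the values of $\Delta$.

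Case 2.b. $A\ne\{0,1,v-1,v\}$. We first check that $\delta\ge2$. This follows from $\delta\ge(\alpha_1-1)+(v-\alpha_2-1)$, unless $A$ or $v-A$ equals $\{0,2,v-1,v\}$. The semigroup generated by the latter set misses $1$ and $3$, so $\delta\ge2$ in that case too.

Let $D\ge1$ be the largest integer with $h_D=D+1$. Since $h_d\le d+1$ and $(d+1)\up d=d+2$, we have $Y\le T+D-1$. The map $S_D\to B_D$ is injective. Otherwise the kernel of $S\to B$ contains a binomial of degree at most $D$ with coprime terms. Modulo $x_0$ this is a nonzero polynomial over $K_0$, so it is not divisible by $c_1x_1+c_2x_2+c_3x_3$, and $h_D\le D$. Therefore $\binom{D+3}3\le Dv+1$, that is, $D^2+6D-7\le6k$. As $D^2-6D+17>0$, this gives $k>2D-4$, so $D-1\le(k+1)/2$. Consequently,
$$\kappa+Y\le k+2\pi-2\delta+D-1\le k+\frac{(k+1)^2}2-4+\frac{k+1}2=\Delta.$$

\stp{Case 3} $n\ge4$, $k\ge4$ and $(n,k)\ne(4,4)$. Put $\pi'=\pi-k$. Since $h_d\le\binom{n-2+d}d$, Lemma \ref{lem_real} gives $h_2\up2\le\frac{n+1}3h_2$ and $h_d\up d\le\frac{n+2}4h_d$ for $d\ge3$. From $h_2\le2k$ and $T\le2k+\pi'$ we get $Y\le\frac{2(n+1)}3k+\frac{n+2}4\pi'$. Together with $\kappa\le k+\pi'$, this yields
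\begin{equation}\label{eq_slack}
\Delta-\kappa-Y\ge\frac{n(k-3)}3+\frac{k^2}2-\frac{13k}6-\frac{n+6}4\pi'.
\end{equation}
If $k=4$ and $n\ge5$, then $\pi'=0$ and the right side is $(n-2)/3>0$. Let $k\ge5$. By convexity of $x\mapsto\max(0,k-x)$,
$$\pi'\le\frac1{n-1}\int_{(n-1)/2}^\infty\max(0,k-x)\,dx\le\frac{(2k-3)^2}{8(n-1)}.$$
As $(n+6)/(n-1)\le10/3$, the right side of \eqref{eq_slack} is at least
$$\frac{4(k-3)}3+\frac{k^2}2-\frac{13k}6-\frac5{48}(2k-3)^2=\frac{k^2+5k}{12}-\frac{79}{16}>-1.$$
The left side of \eqref{eq_slack} is an integer, so it is nonnegative.

\stp{Case 4} $n\ge4$ and $k\in\{2,3\}$, or $(n,k)=(4,4)$. The excess $h_d\up d-h_d$ is zero if $h_d\le d$. For $d=2$ and $h_2=3,4,5,6$ it equals $1,1,2,4$, respectively. For $d=3$ and $4\le h_3\le6$ it equals $1$. By Macaulay's theorem, $h_d>d$ forces $h_j>j$ for $2\le j\le d$. So a positive excess in degree $3$ requires $T\ge7$, and one in a higher degree requires $T\ge12$.

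If $k=2$, then $T\le4$, and $\kappa=0$ by Lemma \ref{lem_CM}. Hence $\kappa+Y\le5\le n+1=\Delta$.

If $k=3$, then $\pi=3$, $T\le6$ and $\Delta=2n+3\ge11$. When $h_2\le5$, we get $\kappa+Y\le3+6+2=11$. When $h_2=6$, we have $Y=10$ and $Q_2=0$. Then $2A=[0,2v]$, so $Q_d=0$ for all $d\ge2$, and $\kappa=0$.

If $(n,k)=(4,4)$, then $\pi=5$, $T\le9$ and $h_2\le6$. If $h_2=6$, then $h_3\le3$ and the total excess is $4$. Otherwise it is at most $2+1$. Hence $\kappa+Y\le5+9+4=18=\Delta$.
\end{proof}

It remains to treat an interval with one element removed. Here the residue of $m$ modulo $w$ plays a role.

\begin{lem}\label{lem_one_gap}
If $\gamma=1$ and $k=1$, then $\beta_i(G)<\beta_i(\tilde G)$ for $1\le i\le w$.
\end{lem}

\begin{proof}
We have $s=v=w=n+1\ge3$ and $A=[0,w]\setminus\{p\}$ with $1\le p\le w-1$. Write $m=qw+b$ with $1\le b\le w$. In this proof we take $\ell_0=x_0$ and $\ell_1=x_n$. Then $\kappa=0$ by Lemma \ref{lem_CM}.

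As a module over $K[x_0,x_n]$, the ring $B$ is generated by $1,x_1,\ldots,x_{n-1}$ and those of $u^2\xi^p$, $u^2\xi^{p+w}$ that lie in $B$. Indeed, the first of these lies in $B$ unless $p=1$, in which case no $u^d\xi$ does. The second lies in $B$ unless $p=w-1$, in which case no $u^d\xi^{dw-1}$ does. Thus $h_d=0$ for $d\ge3$ and $h_2\le2$, and $h_2=2$ forces $2\le p\le w-2$. In particular, $h_2\le w-2$.

Let $\bar G=G/x_0G$ and $N=0:_{\bar G}x_n$, a module over $K[x_1,\ldots,x_{w-2}]$ of length $w-1+h_2$. Lemma \ref{lem_criterion}(2) can be written as
\begin{equation}\label{eq_N}
\beta_i(G)-i\binom w{i+1}\le\beta_{i-1}(N)-(w-1)\binom{w-2}{i-1}.
\end{equation}
By \eqref{eq_koszul}, the right side is at most $h_2\binom{w-2}{i-1}$. We must show that it is less than the number $\varepsilon_i$ of Theorem \ref{thm_interval}. If $b=1$, this is clear, as $\varepsilon_i=w\binom{w-1}{i-1}$.

Let $b\ge2$, and let $z=x_n^q\in\bar G$. We make two observations.
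\begin{enumerate}
\item[(a)] If $w-b\in2A$, then $z\in N$, because $(q+1)a_n=(q+2)m+(w-b)$.
\item[(b)] The elements $x_jz$ with $0<\alpha_j<b$ are linearly independent in $\bar G$. Indeed, their $H$-degrees $(q+1)m+qw+\alpha_j$ are distinct and less than $(q+2)m$, so they are nonzero in $G_{q+1}$. They are not in $x_0G$, since $qw+\alpha_j\notin qA$.
\end{enumerate}
If $h_2=2$, then $\alpha_1=1$ and $[0,w]\subseteq2A$, so $x_1N\ne0$. Thus $N/x_1N$ and $0:_Nx_1$ have length at most $w$, and \eqref{eq_koszul} gives $\beta_{i-1}(N)\le w\binom{w-2}{i-1}$. So, whatever the value of $h_2$, the right side of \eqref{eq_N} is at most $\binom{w-2}{i-1}$. For $2\le i\le w$, this is less than $\min\big(\binom w{i-1},\binom wi\big)\le\varepsilon_i$. For $i=1$, it is less than $\varepsilon_1=w+1-b$ unless $b=w$.

Finally, let $i=1$ and $b=w$. By (a) and (b), $(x_1,\ldots,x_{w-2})N$ has length at least $w-2$. So $\beta_0(N)\le h_2+1\le w-1$, and the right side of \eqref{eq_N} is at most $0<\varepsilon_1$.
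\end{proof}

\section{Monomial space curves}\label{sec_space}

In this section $n=2$, and we write $x,y,z$ for $x_0,x_1,x_2$. For Laurent monomials, $U\sim U'$ means that $U$ and $U'$ have the same weight, where $x,y,z$ have weights $a_0,a_1,a_2$. Let $L$ be the initial ideal of $I_H^*$ for the reverse lexicographic order with $z>y>x$. For each $h\in H$, exactly one monomial of weight $h$ is standard, that is, lies outside $L$. It is the one of largest degree and, subject to this, of largest exponent of $x$. Hence, for nonnegative exponents:
\begin{enumerate}
\item[(A)] If $y^bz^e\sim x^c\ne1$, then $y^bz^e\in L$. If $z^e\sim x^cy^b\ne1$, then $z^e\in L$.
\item[(B)] If $y^b\ne1$ is standard and $y^b\sim x^cz^e$, then $x^cz^e\in L$ and $b>c+e\ge2$.
\end{enumerate}
In (B), the equality $b=c+e$ is excluded because it forces $c>0$, and $c+e\ge2$ because the $a_i$ are minimal generators.

Let $N$ be the least integer with $y^N\in L$. Since $y^m\sim x^{a_1}$ and $y^w\sim x^{a_2-a_1}z^{a_1-a_0}$, we have $N\le\min(m,w)\le s+1$.

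A minimal generator of $L$ is coprime to the standard monomial of the same weight; otherwise, cancelling a variable would give two standard monomials of equal weight. By (A), the minimal generators of $L$ are therefore $y^N$, a power of $z$, and monomials
$$P_i=y^{b_i}z^{e_i}\sim x^{c_i}\quad(1\le i\le p),\qquad Q_j=x^{d_j}z^{f_j}\sim y^{g_j}\quad(1\le j\le q).$$
All exponents here are positive, and $b_i,g_j<N$. These two families also appear in \cite{LTV}, where they are counted by their exponents of $z$. We count them by the exponents of $y$. Order them so that $b_i$ and $d_j$ increase; then $e_i$ and $f_j$ decrease. Note that all $z^{e_i}$ and $z^{f_j}$ are standard.

\begin{lem}\label{lem_chains}
If $p\ge1$, then $b_p\ge3p-2$. If $q\ge1$, then $g_q\ge3q$.
\end{lem}

\begin{proof}
We have $y^{b_{i+1}-b_i}\sim x^{c_{i+1}-c_i}z^{e_i-e_{i+1}}$. Since $z^{e_i-e_{i+1}}$ is standard, (A) gives $c_{i+1}\ge c_i$. Then $b_{i+1}-b_i\ge3$ by (B), and the first claim follows.

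Likewise, $x^{d_{j+1}-d_j}\sim y^{g_{j+1}-g_j}z^{f_j-f_{j+1}}$ and $g_{j+1}\ge g_j$. The right side has degree at least two, and the left side has larger degree. So $d_q\ge3q-2$, and $g_q>d_q+f_q\ge3q-1$ by (B).
\end{proof}

\begin{lem}\label{lem_last}
If $q\ge1$, then $p\ge1$, $e_p\le f_q$ and $b_p+g_q\le N$.
\end{lem}

\begin{proof}
Let $x^cz^e\sim y^N$ be standard. Then $y^{N-g_q}z^{f_q-e}\sim x^{c-d_q}$. If $c\le d_q$, then $e>f_q$ and $z^{e-f_q}\in L$ by (A), which is impossible. So $c>d_q$, and $e<f_q$ since $Q_q$ does not divide $x^cz^e$. By (A), $y^{N-g_q}z^{f_q-e}\in L$. As $y^{N-g_q}$ and $z^{f_q-e}$ are standard, their product is divisible by some $P_i$. It suffices to show that $i=p$.

If $i<p$, then $e+e_p<e+e_i\le f_q$. We have $y^{N-b_p}\sim x^{c-c_p}z^{e+e_p}$. Since $z^{e+e_p}$ is standard, (A) gives $c\ge c_p$, and then $x^{c-c_p}z^{e+e_p}\in L$ by (B). But every monomial of $L\cap K[x,z]$ is divisible by $z^{f_q}$, a contradiction.
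\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_space}]
Lemmas \ref{lem_chains} and \ref{lem_last} give $3(p+q)-2\le N\le s+1$ in all cases. So $p+q\le\lfloor s/3\rfloor+1$, and $\beta_0(L)=p+q+2\le\lfloor s/3\rfloor+3$.

The number $\beta_2(L)$ counts the monomials $x^cy^bz^e$ in the socle of $S/L$. No minimal generator of $L$ is divisible by $xy$, so such a monomial is determined by $e$. Multiplying it by $x$ shows that $q\ge1$ and $e\ge f_q\ge e_p$. Multiplying it by $z$ shows that $e+1$ is the exponent of $z$ in a minimal generator of $L$, which cannot be $y^N$, $P_p$ or $Q_q$. Hence $\beta_2(L)\le\max(0,p+q-1)\le\lfloor s/3\rfloor$. Finally, $\beta_1(L)=\beta_0(L)+\beta_2(L)-1$. The bounds follow from $\beta_i(I_H^*)\le\beta_i(L)$. They are attained by $\langle3,4,5\rangle$ for $s=2$, and by the next example for $s\ge3$.
\end{proof}

\begin{exm}
Let $H=\langle m,m+1,2m+3\rangle$ with $m\ge4$, so that $s=m-1$. Herzog and Stamate \cite[Section 3.3]{HS}, extending an example of Shibuta, showed that $\beta_0(I_H^*)=\lfloor s/3\rfloor+3$.

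For $1\le j\le\lfloor s/3\rfloor$, let $U_j=y^{m-1-3j}z^j$, of weight $m(m-j)-1$. If $x^cy^bz^e\sim U_j$, then $b+3e=lm-1$ and $c+b+2e=m-j-l$ for some $l\ge1$. Since $b+2e\ge\frac23(b+3e)$, we must have $l=1$. Then $c=e-j\ge0$, and $c+b+e=m-1-j-e\le\deg U_j$. So $U_j$ is nonzero in the tangent cone. It lies in the socle, because $xz\sim y^3$, $yU_j\sim x^{m+1-j}$ and $zU_j\sim x^{m-j}y^2$, and in each relation the right side has larger degree. Hence $\beta_2(I_H^*)=\lfloor s/3\rfloor$ and $\beta_1(I_H^*)=2\lfloor s/3\rfloor+2$.
\end{exm}

\section{Bounding Betti numbers in arbitrary embedding dimension}\label{sec_bounds}

We now combine the results of Sections \ref{sec_large} and \ref{sec_small}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
We compare $\beta_i(G)$ with $\beta_i(\tilde G)$ for $i\ge1$, where $G=\gr_\mm K[H]$.

\stp{Case 1} $w\ge m-1$. Then $s=m-1$, and $\beta_i(\tilde G)=i\binom m{i+1}$ by Theorem \ref{thm_interval}. All the assertions follow from Theorem \ref{thm_mult} for $K[H]_\mm$, which has multiplicity $m$ and embedding dimension $n+1$.

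\stp{Case 2} $w<m-1$. Then $s=w$. If $n=w$, then $H=\tilde H$. Assume that $n<w$. If $n=1$, then $G$ is a hypersurface, so $\beta_i(G)\le i\binom w{i+1}$. Let $n\ge2$, with $\gamma$, $v$ and $k$ as in Section \ref{sec_small}. Lemma \ref{lem_two_gaps} gives the same bound if $k\ge2$. It also does so if $\gamma\ge2$, since then $v+1\le w$. By Theorem \ref{thm_interval}, this bound is less than $\beta_i(\tilde G)$ for $1\le i\le w$, and it vanishes for $i>w$.

There remains the case $\gamma=k=1$. Here Lemma \ref{lem_one_gap} gives the strict inequality for $1\le i\le w$, and Lemma \ref{lem_two_gaps} gives $\beta_i(G)=0$ for $i>w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_width}]
The first inequality is standard; see \cite[Section 1]{MS}. By Theorems \ref{thm_main} and \ref{thm_interval},
$$\beta_i(I_H^*)\le\beta_i(I_{\tilde H}^*)\le(i+1)\binom{s+1}{i+2}\le(i+1)\binom{w+1}{i+2}.$$
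For $0\le i\le w-1$, equality holds throughout if and only if $s=w$, $m\equiv1\pmod w$ and $n=w$. These conditions describe the semigroups in the statement.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Since $\beta_i(I_{\tilde H})=\beta_i(I_{\tilde H}^*)$ by \cite[Proposition 2.5]{HS}, we also obtain $\beta_i(I_H)\le\beta_i(I_{\tilde H})$ for all $i$. The largest size of a minimal presentation of a numerical semigroup of width $w$ is exactly $\binom{w+1}2$. Together with Theorem \ref{thm_main} and Corollary \ref{cor_width}, this answers all the problems on the width in \cite[Section 3]{MS}.
\item One may also form the interval completion from a generating sequence that is not minimal. The result is either $\tilde H$ or an interval semigroup of larger width. By Theorem \ref{thm_interval}, the inequality of Conjecture \ref{conj_HS} remains valid.
\end{enumerate}
\end{rem}

\begin{thebibliography}{CMS}

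\bibitem[BJK]{BJK} M. Batavia, O. Javadekar and M. Kumar, \emph{The Betti numbers and Golodness of numerical semigroup rings of Sally type}, arXiv:2609.26752.

\bibitem[BFS]{BFS} A. Bj\"orner, P. Frankl and R. Stanley, \emph{The number of faces of balanced Cohen--Macaulay complexes and a generalized Macaulay theorem}, Combinatorica \textbf{7} (1987), 23--34.

\bibitem[Br]{Br} H. Bresinsky, \emph{On prime ideals with generic zero $x_i=t^{n_i}$}, Proc. Amer. Math. Soc. \textbf{47} (1975), 329--332.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CMS]{CMS} G. Caviglia, A. Moscariello and A. Sammartano, \emph{Bounds for syzygies of monomial curves}, Proc. Amer. Math. Soc. \textbf{152} (2024); arXiv:2307.05770.

\bibitem[CHH]{CHH} A. Conca, J. Herzog and T. Hibi, \emph{Rigid resolutions and big Betti numbers}, Comment. Math. Helv. \textbf{79} (2004), 826--839.

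\bibitem[El]{El} J. Elias, \emph{Characterization of the Hilbert--Samuel polynomials of curve singularities}, Compositio Math. \textbf{74} (1990), 135--155.

\bibitem[GSS]{GSS} P. Gimenez, I. Sengupta and H. Srinivasan, \emph{Minimal graded free resolutions for monomial curves defined by arithmetic sequences}, J. Algebra \textbf{388} (2013), 294--310.

\bibitem[H]{H} J. Herzog, \emph{Generators and relations of abelian semigroups and semigroup rings}, Manuscripta Math. \textbf{3} (1970), 175--193.

\bibitem[HS]{HS} J. Herzog and D. I. Stamate, \emph{On the defining equations of the tangent cone of a numerical semigroup ring}, J. Algebra \textbf{418} (2014), 8--28.

\bibitem[HLX]{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[LTV]{LTV} N. P. H. Lan, N. C. Tu and T. Vu, \emph{Betti numbers of the tangent cones of monomial space curves}, arXiv:2307.05589.

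\bibitem[L]{L} L. Lov\'asz, \emph{Combinatorial problems and exercises}, North-Holland, 1979.

\bibitem[MS]{MS} A. Moscariello and A. Sammartano, \emph{Open problems on relations of numerical semigroups}, arXiv:2406.00790.

\bibitem[RV]{RV} M. E. Rossi and G. Valla, \emph{The Hilbert function of the Ratliff--Rush filtration}, J. Pure Appl. Algebra \textbf{201} (2005), 25--41.

\bibitem[SZ]{SZ} L. Sharifan and R. Zaare-Nahandi, \emph{Minimal free resolution of the associated graded ring of monomial curves of generalized arithmetic sequences}, J. Pure Appl. Algebra \textbf{213} (2009), 360--369.

\bibitem[Va]{Va} G. Valla, \emph{On the Betti numbers of perfect ideals}, Compositio Math. \textbf{91} (1994), 305--319.

\bibitem[V]{V} T. Vu, \emph{Periodicity of Betti numbers of monomial curves}, J. Algebra \textbf{418} (2014), 66--90.

\end{thebibliography}

\end{document}
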